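\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{example*}{Example}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\dist}{dist}
\newcommand{\m}{\mathbf{m}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{On relaxed modules and the closure of the differential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kell showed that relaxing an $L^p$-valued subadditive functional amounts to taking a quotient of the module it generates, provided this module is weakly reflexive. We give a short proof. It uses Mazur's lemma once and constructs neither a minimizer nor a recovery sequence. It also identifies the whole relaxed module, for which Kell needed a further hypothesis. Applied to the local Lipschitz constant, it describes the cotangent module and shows that the Sobolev spaces of differentiability spaces are reflexive.
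\end{abstract}
\maketitle

Two notions of differential are in use on metric measure spaces. The first goes back to Cheeger's version of Rademacher's theorem \cite{Cheeger} and to Keith \cite{Keith}. It is defined for Lipschitz functions, and its pointwise norm is the local Lipschitz constant $\lip f$. The second is due to Gigli \cite{Gigli}. It is defined for Sobolev functions and takes values in the cotangent module $L^p(T^*M)$. Its pointwise norm is the relaxed slope of Ambrosio--Gigli--Savar\'e \cite{AGS}.

Kell \cite{Kell} related the two by an abstract theorem. A subadditive, absolutely homogeneous functional $f\mapsto g_f\in L^p$ generates a normed module $\cM$ with a differential $d$, and its relaxation generates a second module $\hat\cM$. Let $\cM_0\subset\cM$ be generated by the limits of $df_n$ with $f_n\to0$, and let $\hat\cM'\subset\hat\cM$ be generated by the original domain. His main result \cite[Theorem 2.15]{Kell} states that
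\[
\hat\cM'\cong\cM/\cM_0
\]
whenever $\cM$ is weakly reflexive. Under a further hypothesis he shows $\hat\cM'=\hat\cM$ \cite[Corollary 2.17]{Kell}. Taking $g_f=\lip f$, he obtains a description of $L^p(T^*M)$ and the reflexivity of $W^{1,p}$ on differentiability spaces.

Kell's proof first constructs a minimal upper relaxation. A second minimization produces the so-called strong upper relaxations. Countably many of these are patched together by Egorov's theorem, and each is realized as the norm of an element of $\cM$. The passage from $\hat\cM'$ to $\hat\cM$ takes two more lemmas.

The shortest related argument we know is that of Ikonen--Pasqualetto--Soultanis \cite[Section 3.2]{IPS}. They show that on differentiability spaces the cotangent module is a quotient of Cheeger's. They use the reflexivity of the entire module, a sequence whose slopes converge to the relaxed slope, and the closedness of Gigli's differential. Each of these three properties can fail under Kell's hypothesis, as the examples in Section \ref{sec:relax} show. Other proofs that $W^{1,p}$ is reflexive \cite{ACD,AHM,ES} work under doubling or dimension assumptions and do not treat the abstract theorem.

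The proof given here needs none of these constructions or properties, and it yields $\hat\cM=\hat\cM'\cong\cM/\cM_0$ from weak reflexivity alone. It rests on the fact that the relaxation and the quotient norm are both greatest lower bounds. Let $\cG_f$ be the fibre over $f$ of the closure of the graph of $d$, and consider the three families
\[
\{\text{weak limits of }g_{f_n}\text{ with }f_n\to f\},\qquad
\{|\omega|:\omega\in\cG_f\},\qquad
\{|\omega|:\omega\in\cG_f+\cM_0\}.
\]
The first two have the same lower bounds by Mazur's lemma, applied to the pairs $(df_n,g_{f_n})$. The last two have the same lower bounds because pointwise inequalities survive glueing and limits. We never need to know which weak limits are of the form $|\omega|$, or whether any infimum is attained.

The ingredients have a history. Closing the graph of a non-closable gradient and removing the gradients of zero is Zhikov's approach on weighted $\R^n$ \cite{Zhikov}; see also \cite{BBS,FHK,LPR,FSS}. Kell describes this picture in his introduction and uses it for vector spaces in \cite[Proposition 2.18]{Kell}. Mazur's lemma is a standard tool in relaxation, see \cite[Lemma 4.3]{AGS} and \cite[Lemma 2.10]{Kell}. Our contribution is the direct comparison of lower bounds. No result of \cite{Kell} is used.

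Section \ref{sec:mod} contains the definitions and one lemma on quotients. The theorem is proved in Section \ref{sec:relax}, and Section \ref{sec:lip} deduces the statements on Lipschitz and Sobolev functions. The appendix records a choice of scalar products that is needed only for differentiability spaces.

We fix $p\in(1,\infty)$ and a $\sigma$-finite measure $\m$ on $M$. Relations between measurable functions hold $\m$-almost everywhere. The space $L^0$ carries convergence in measure on sets of finite measure. This convergence comes from a translation invariant metric, and it implies almost everywhere convergence along a subsequence. A non-empty family $\mathcal A$ in the positive cone $L^p_+$ has a greatest lower bound $\bigwedge\mathcal A$, which is the pointwise infimum of a countable subfamily. \emph{Mazur's lemma} is the statement that if $x_n\rightharpoonup x$ in a Banach space, then there are finite convex combinations $y_n$ of $\{x_k\}_{k\ge n}$ with $y_n\to x$ in norm.

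\section{Normed modules}\label{sec:mod}

We recall the notions from \cite{Gigli,Kell} that enter the statement.

\begin{defn}[Normed module]
An \emph{$L^p$-normed module} is a Banach space $\cM$ that is also an $L^\infty$-module, together with a map $|\cdot|:\cM\to L^p_+$ such that
\[
|v+w|\le|v|+|w|,\qquad|av|=|a||v|,\qquad\|v\|=\||v|\|_p
\]
for all $v,w\in\cM$ and $a\in L^\infty$.
\end{defn}

The map $|\cdot|$ is continuous. Since $p<\infty$, the usual locality and glueing axioms hold automatically.

Let $V\subset\cM$ be a linear subspace. A \emph{glueing} of elements of $V$ is a sum $\sum_{i=1}^n\chi_{A_i}w_i$, where $w_i\in V$ and $\{A_i\}$ is a measurable partition of $M$. The glueings form a vector space that is stable under multiplication by simple functions. Its closure is therefore the closed submodule \emph{generated} by $V$.

The quotient by a closed submodule $\cN$ is again a normed module \cite[Proposition 1.2.14]{Gigli}, with pointwise norm $|v+\cN|=\bigwedge_{w\in\cN}|v+w|$. This norm can be computed from generators.

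\begin{lem}[Quotient norm]\label{lem:quot}
Let $\cN$ be generated by the linear subspace $V$. For $v\in\cM$ put $\rho=\bigwedge_{w\in V}|v+w|$. Then
\[
|v+\cN|=\rho\qquad\text{and}\qquad\inf_{w\in\cN}\|v+w\|=\|\rho\|_p.
\]
\end{lem}

\begin{proof}
If $w=\sum_i\chi_{A_i}w_i$ is a glueing of elements of $V$, then
\[
|v+w|=\sum_i\chi_{A_i}|v+w_i|\ge\rho.
\]
By continuity $|v+w|\ge\rho$ for all $w\in\cN$. As $V\subset\cN$, this gives the first identity. Every finite minimum $\min_i|v+w_i|$ has the displayed form, so there are $w_n\in\cN$ with $|v+w_n|\downarrow\rho$. Dominated convergence gives the second identity.
\end{proof}

\subsection*{The module of a functional}

Let $\cD$ be a vector space of measurable functions, or of their classes in $L^0$. Let $\cF:\cD\to L^p_+$, $f\mapsto g_f$, satisfy
\[
g_{f+h}\le g_f+g_h,\qquad g_{\lambda f}=|\lambda|g_f\quad(\lambda\in\R).
\]

\begin{defn}[Module of $\cF$]\label{def:module}
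The \emph{module of $\cF$} is a normed module $\cM$ with a linear map $d:\cD\to\cM$ such that $|df|=g_f$ for all $f\in\cD$ and $d\cD$ generates $\cM$.
\end{defn}

Such a pair is obtained by completing the space of formal sums $\sum_i\chi_{A_i}df_i$, modulo those whose pointwise norm $\sum_i\chi_{A_i}g_{f_i}$ vanishes. It is unique. Indeed, given a second pair $(\cM',d')$, the assignment
\[
\sum_i\chi_{A_i}df_i\mapsto\sum_i\chi_{A_i}d'f_i
\]
preserves pointwise norms. Hence it is well defined and extends to an isometric isomorphism of modules.

\section{Relaxed functionals and the closed graph}\label{sec:relax}

In this section $(\cM,d)$ is the module of a functional $\cF$ as above.

\subsection*{The lower relaxation}

The next two definitions are Kell's.

\begin{defn}[Lower relaxation]
For $f\in L^0$ let $\cR_f$ be the set of weak $L^p$-limits of sequences $(g_{f_n})$ with $\cD\ni f_n\to f$ in $L^0$. The \emph{lower relaxation} $\hat\cF$ of $\cF$ is given by
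\[
\hat\cD=\{f\in L^0:\cR_f\ne\varnothing\},\qquad\hat g_f=\bigwedge\cR_f.
\]
Its module is denoted by $\hat\cM$. The submodule generated by the differentials of the elements of $\cD$ is denoted by $\hat\cM'$.
\end{defn}

Since $L^p$ is reflexive, $f\in\hat\cD$ exactly when $f$ is the limit of a sequence in $\cD$ with $\|g_{f_n}\|_p$ bounded. Subadditivity and homogeneity of $\hat\cF$ will be by-products of the proof below.

\begin{defn}[Weak reflexivity]
The module $\cM$ is \emph{weakly reflexive} if $(df_n)$ has a weakly convergent subsequence whenever it is bounded and $(f_n)\subset\cD$ converges in $L^0$.
\end{defn}

\subsection*{The relaxed module as a quotient}

Let $\Gamma$ be the closure of $\{(f,df):f\in\cD\}$ in $L^0\times\cM$, and put
\[
\cG_f=\{\omega\in\cM:(f,\omega)\in\Gamma\}.
\]
Since $\Gamma$ is a closed linear subspace, so is $\cG_0$, and each $\cG_f$ is either empty or a coset of $\cG_0$. Let $\cM_0$ be the submodule generated by $\cG_0$.

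\begin{thm}[Quotient theorem]\label{thm:main}
Assume $\cM$ is weakly reflexive. Then $f\in\hat\cD$ if and only if $\cG_f\ne\varnothing$. In this case every $\omega\in\cG_f$ satisfies
\begin{equation}\label{eq:main}
\hat g_f=|\omega+\cM_0|,\qquad\|\hat g_f\|_p=\inf_{w\in\cM_0}\|\omega+w\|.
\end{equation}
The map $\hat df=\omega+\cM_0$ makes $\cM/\cM_0$ the module of $\hat\cF$, and
\[
\hat\cM=\hat\cM'\cong\cM/\cM_0.
\]
\end{thm}

\begin{rem*}
For $f\in\cD$ one may take $\omega=df$. Then \eqref{eq:main} is the formula of \cite[Theorem 2.15]{Kell}.
\end{rem*}

\begin{proof}
We claim:
\begin{enumerate}
\item[(a)] if $\omega\in\cG_f$, then $|\omega|\in\cR_f$;
\item[(b)] if $G\in\cR_f$, then $|\omega|\le G$ for some $\omega\in\cG_f$.
\end{enumerate}
Claim (a) holds because $df_n\to\omega$ implies $g_{f_n}\to|\omega|$ in $L^p$.

For (b), let $f_n\to f$ and $g_{f_n}\rightharpoonup G$. Then $(df_n)$ is bounded. Passing to a subsequence, we may assume that $f_n\to f$ almost everywhere and $df_n\rightharpoonup\omega$. Mazur's lemma in $\cM\times L^p$ gives finite convex combinations
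\[
h_n=\sum_{k\ge n}\alpha^n_kf_k,\qquad G_n=\sum_{k\ge n}\alpha^n_kg_{f_k}
\]
with $dh_n\to\omega$ and $G_n\to G$ in norm. As $h_n\to f$ almost everywhere, we have $\omega\in\cG_f$. As $|dh_n|\le G_n$, we have $|\omega|\le G$.

By (a) and (b), $\cR_f$ is non-empty exactly when $\cG_f$ is, and then $\hat g_f=\bigwedge_{\eta\in\cG_f}|\eta|$. Since $\cG_f=\omega+\cG_0$ for every $\omega\in\cG_f$, Lemma \ref{lem:quot} with $V=\cG_0$ gives \eqref{eq:main}.

The map $\hat d$ is well defined and linear, because $\Gamma$ is a linear subspace and $\cG_0\subset\cM_0$. It satisfies $|\hat df|=\hat g_f$ by \eqref{eq:main}. Finally, $\hat d\cD$ is the image of $d\cD$ under the quotient map, so it already generates $\cM/\cM_0$. Thus $(\cM/\cM_0,\hat d)$ satisfies Definition \ref{def:module} for $\hat\cF$, and $\hat\cM'=\hat\cM$.
\end{proof}

\subsection*{Closability and reflexivity}

\begin{cor}[Closability]\label{cor:closable}
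If $\cM$ is weakly reflexive, the following are equivalent:
\begin{enumerate}
\item[(i)] $d$ is closable, that is, $\cG_0=\{0\}$;
\item[(ii)] $\cM_0=\{0\}$;
\item[(iii)] $\hat g_f=g_f$ for all $f\in\cD$;
\item[(iv)] $f\mapsto\|g_f\|_p$ is lower semicontinuous on $\cD$ with respect to $L^0$.
\end{enumerate}
\end{cor}

\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii) by \eqref{eq:main}. Weak compactness in $L^p$ and weak lower semicontinuity of the norm give
\begin{equation}\label{eq:lsc}
\|\hat g_f\|_p\le\liminf_n\|g_{f_n}\|_p\qquad\text{whenever }\cD\ni f_n\to f\in\hat\cD.
\end{equation}
So (iii) implies (iv). Assume (iv), and let $f_n\to0$ and $df_n\to\omega$. Since $f_n-f_k\to f_n$ as $k\to\infty$, we get $\|df_n\|\le\|df_n-\omega\|$. Letting $n\to\infty$ shows $\omega=0$.
\end{proof}

Let $W=\hat\cD\cap L^p$, with norm $(\|f\|_p^p+\|\hat g_f\|_p^p)^{1/p}$. Let $\Gamma_p=\Gamma\cap(L^p\times\cM)$. This is a closed subspace of $L^p\times\cM$, which we equip with the $\ell^p$-product norm.

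\begin{cor}[Reflexivity]\label{cor:refl}
Assume that $\cM$ is weakly reflexive and that
\begin{equation}\label{eq:lift}
\|\hat g_f\|_p=\inf_{\omega\in\cG_f}\|\omega\|\qquad\text{for all }f\in\hat\cD.
\end{equation}
Then $\hat\cM$ is weakly reflexive, and $W\cong\Gamma_p/(\{0\}\times\cG_0)$ is a reflexive Banach space.
\end{cor}

\begin{rem*}
By \eqref{eq:main}, condition \eqref{eq:lift} holds if $\cG_0=\cM_0$. By (b), it also holds if $\hat g_f\in\cR_f$ for all $f\in\hat\cD$. The latter is Kell's hypothesis that the upper and lower relaxations agree.
\end{rem*}

\begin{proof}
Suppose $u_n\to u$ in $L^0$ and $\omega_n\in\cG_{u_n}$ is bounded. There are $f_n\in\cD$ with $f_n-u_n\to0$ and $df_n-\omega_n\to0$. Hence $(\omega_n)$ has a weakly convergent subsequence. By \eqref{eq:lift}, every bounded sequence $(\hat du_n)$ with $u_n\to u$ is the image of such a sequence $(\omega_n)$. So $\hat\cM$ is weakly reflexive.

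Again by \eqref{eq:lift}, the projection $(f,\omega)\mapsto f$ induces an isometry of $\Gamma_p/(\{0\}\times\cG_0)$ onto $W$. It remains to show that $\Gamma_p$ is reflexive. This is immediate if $\cM$ is reflexive. In general we use \v Smulian's criterion \cite{Smulian}: a Banach space is reflexive if every decreasing sequence of non-empty, closed, bounded, convex subsets has a common point.

Let $(C_n)$ be such a sequence in $\Gamma_p$, and pick $(u_n,\omega_n)\in C_n$. Passing to a subsequence and then to convex combinations of tails, we may assume that $u_n\to u$ in $L^p$. By the first paragraph, $\omega_n\rightharpoonup\omega$ along a further subsequence. Each $C_n$ is weakly closed in $L^p\times\cM$, so it contains $(u,\omega)$.
\end{proof}

The following examples clarify the role of the hypothesis. They are not used later.

\begin{example*}
(1) \emph{Weak reflexivity cannot be omitted.} Let $\m$ be a probability measure on $\mathbb N$ with full support, and let $\cD$ be the space of convergent sequences. Let $g_f$ be the constant $\sup|f|+|\lim f|$. If $f_n\to0$ and $(df_n)$ is Cauchy, then $f_n\to0$ uniformly. Hence $\cM_0=\{0\}$. But $\chi_{\{1,\dots,n\}}\to\mathbf 1$, so $\hat g_{\mathbf 1}\le1<2=g_{\mathbf 1}$, and \eqref{eq:main} fails.

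(2) \emph{Weak reflexivity is weaker than reflexivity.} Let $\m$ be the counting measure on $\mathbb N$, and let $\cD$ be the space of finitely supported sequences. Put
\[
g_f(1)=\sum_{k\ge1}2^{-k}|f(k)|,\qquad g_f(k)=|f(k)|\quad(k\ge2).
\]
Then $\|df\|$ is comparable to $\|f\|_{\ell^p}$, so $\cM$ is weakly reflexive and $\cG_0=\{0\}$. But $\chi_{\{1\}}\cM$ is isometric to $\ell^1$. For abstract functionals this answers \cite[Question 2.12]{Kell} in the negative.

(3) \emph{Recovery sequences and closedness may both fail.} Let $\m$ be the Lebesgue measure on $(0,1)$, let $\cD$ be the space of polynomials, and put $g_f=|f-f(0)|$. Then $\cM=L^p$ and $df=f-f(0)$. Density of polynomials and the sequence $(1-x)^n$ show that $\cG_f=f+\R$ for $f\in L^p$. For all other $f$ the fibre is empty. Thus $\cM_0=\cM$, $\hat\cD=L^p$ and $\hat g_f=0$. If $f$ is not constant, no sequence $f_n\to f$ satisfies $g_{f_n}\to\hat g_f$ in $L^p$. Moreover, $\hat d$ is not a closed operator on $L^0$. In particular, \cite[Lemma 2.9]{Kell} needs an additional hypothesis in this generality.
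\end{example*}

\section{Lipschitz and cotangent modules}\label{sec:lip}

From now on $(M,\mathsf d)$ is a metric space and the $\sigma$-finite measure $\m$ is Radon, meaning locally finite and inner regular with respect to compact sets. For a Lipschitz function $f$ put
\[
\lip f(x)=\limsup_{y\to x}\frac{|f(y)-f(x)|}{\mathsf d(x,y)},
\]
with $\lip f=0$ at isolated points. This is a Borel function of $x$ and a seminorm in $f$.

\subsection*{The Lipschitz module and its quotient}

Let $\cD$ consist of the Lipschitz functions with $\lip f\in L^p$, and let $g_f=\lip f$. As in \cite{Kell}, the objects $\cM$, $\cM_0$, $\hat\cM$, $\hat g_f$ and $W$ are now written
\[
L^p_{\lip}(T^*M),\quad L^p_{\lip_0}(T^*M),\quad L^p(T^*M),\quad|Df|_{*,p},\quad W^{1,p}(M,\m).
\]

The next lemma takes the place of the locality theory of relaxed slopes. It adapts to metric spaces the familiar fact that gradients of zero on weighted $\R^n$ form a module, see \cite{Zhikov,LPR}.

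\begin{lem}[Differentials of zero]\label{lem:zero}
For the functional $f\mapsto\lip f$ one has $\cG_0=\cM_0$.
\end{lem}

\begin{proof}
Let $\omega\in\cG_0$, and choose $f_n\to0$ almost everywhere with $df_n\to\omega$. The truncations $u_n=\max\{-1,\min\{f_n,1\}\}$ satisfy
\[
|df_n-du_n|\le\chi_{\{|f_n|\ge1\}}\lip f_n\le\chi_{\{|f_n|\ge1\}}|\omega|+|df_n-\omega|.
\]
The right-hand side tends to zero in $L^p$, so $du_n\to\omega$.

Let $\eta\in\cD$ be bounded. For every rational $c$, the product inequality for $\lip$ gives
\[
|d(\eta u_n)-\eta\,du_n|\le\lip((\eta-c)u_n)+|\eta-c|\lip u_n\le|u_n|\lip\eta+2|\eta-c|\lip u_n.
\]
Taking the infimum over $c$ removes the last term. By dominated convergence $d(\eta u_n)\to\eta\omega$, and hence $\eta\omega\in\cG_0$.

If $K$ is compact, then $\eta_k=\max\{0,1-k\dist(\cdot,K)\}$ lies in $\cD$ for large $k$, because $\m$ is locally finite. Since $\cG_0$ is closed, it contains $\chi_K\omega=\lim_k\eta_k\omega$. By inner regularity it contains $\chi_A\omega$ for every Borel set $A$. So $\cG_0$ is stable under glueing.
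\end{proof}

\begin{thm}[Cotangent module]\label{thm:lip}
Assume $L^p_{\lip}(T^*M)$ is weakly reflexive. Then
\[
L^p(T^*M)\cong L^p_{\lip}(T^*M)\big/L^p_{\lip_0}(T^*M),
\]
this module is weakly reflexive, and $W^{1,p}(M,\m)$ is reflexive. Moreover, the following are equivalent:
\begin{enumerate}
\item[(i)] the Lipschitz differential $d$ is closable;
\item[(ii)] $L^p_{\lip_0}(T^*M)$ is trivial;
\item[(iii)] $|Df|_{*,p}=\lip f$ for all $f\in\cD$;
\item[(iv)] $f\mapsto\int(\lip f)^p\,d\m$ is lower semicontinuous on $\cD$.
\end{enumerate}
\end{thm}

\begin{rem*}
(1) By \eqref{eq:lsc} and \eqref{eq:lift}, the integral $\int|Df|_{*,p}^p\,d\m$ is the infimum of $\liminf_n\int(\lip f_n)^p\,d\m$ over all sequences $\cD\ni f_n\to f$. So the lower relaxation does represent the relaxed energy.

(2) The theorem contains \cite[Theorem 3.7]{Kell} and the assertion on $W^{1,p}$ in \cite[Corollary 3.8]{Kell}. That corollary also states that $L^p(T^*M)$ is reflexive, although the argument written there concerns $W^{1,p}$. We obtain this side assertion only when the Lipschitz module is reflexive, which covers all differentiability spaces. By Example (2), it is not a formal consequence of weak reflexivity.
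\end{rem*}

\begin{proof}
Lemma \ref{lem:zero} and \eqref{eq:main} give \eqref{eq:lift}. Now apply Theorem \ref{thm:main} and Corollaries \ref{cor:closable} and \ref{cor:refl}.
\end{proof}

\subsection*{Differentiability spaces}

It remains to verify the hypothesis on differentiability spaces. This part follows Cheeger \cite{Cheeger} and Keith \cite{Keith} and is included for completeness.

For a Lipschitz map $\varphi:M\to\R^n$, where $n\ge0$, put $\|a\|_x=\lip(a\cdot\varphi)(x)$. Call $\varphi$ \emph{independent} at $x$ if this seminorm on $\R^n$ is a norm. The set of such points is Borel, as one sees by testing on a countable dense subset of the unit sphere.

\begin{defn}[Charts]
A \emph{chart} consists of a Borel set $U$ and a Lipschitz map $\varphi:M\to\R^n$, independent on $U$, with the following property. For every Lipschitz function $f$ and almost every $x\in U$ there is $Df(x)\in\R^n$ with
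\[
\lip(f-Df(x)\cdot\varphi)(x)=0.
\]
We call $M$ a \emph{differentiability space} if countably many charts cover almost all of $M$. It has \emph{dimension at most $N$} if these charts can be chosen with $n\le N$.
\end{defn}

\begin{rem*}
Kell requires instead that at most $N$ Lipschitz functions can be independent on a set of positive measure. Such a space has dimension at most $N$ in the above sense. Indeed, given a Borel set $A$ of positive measure, choose $n$ maximal such that some $\varphi:M\to\R^n$ is independent on a set $U\subset A$ of positive measure. For every $f$ the map $(f,\varphi)$ is then dependent at almost every $x\in U$. The coefficient of $f$ in a dependence relation cannot vanish, and normalizing it gives $Df(x)$. So $A$ contains a chart of positive measure, and exhaustion yields a countable cover.
\end{rem*}

\begin{thm}[Reflexivity on differentiability spaces]
On a differentiability space, $L^p_{\lip}(T^*M)$ is reflexive, so Theorem \ref{thm:lip} applies. The spaces $L^p(T^*M)$ and $W^{1,p}(M,\m)$ are reflexive, and both modules are locally finitely generated. If the dimension is at most $N$, then $N$ local generators suffice, and all three spaces have equivalent uniformly convex norms.
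\end{thm}

\begin{proof}
On a chart, $Df$ is unique and therefore linear in $f$. For every $a\in\R^n$ we have
\[
\|Df(x)-a\|_x=\lip(f-a\cdot\varphi)(x).
\]
Approximation by rational $a$ shows that $Df$ is measurable, and $a=0$ gives $\|Df(x)\|_x=\lip f(x)$.

By inner regularity and Lemma \ref{lem:john}, almost all of $M$ splits into relatively compact charts $(U_j,\varphi_j)$ of dimension $n_j$, on each of which $\|\cdot\|_x$ is within a factor $2\sqrt{n_j}$ of one Euclidean norm. Charts with $n_j=0$ contribute nothing below. Multiplying $\varphi_j$ by a cut-off function equal to $1$ near $\overline{U_j}$, we may assume that its components lie in $\cD$.

Let $X_j$ be the space of measurable maps $\xi:U_j\to\R^{n_j}$ with $\int\|\xi(x)\|_x^p\,d\m<\infty$. It is isomorphic to $L^p(U_j;\R^{n_j})$, hence reflexive. The assignment
\[
\sum_i\chi_{A_i}df_i\mapsto\sum_i\chi_{A_i}Df_i
\]
preserves pointwise norms. It thus embeds $\cM=L^p_{\lip}(T^*M)$ isometrically into the $\ell^p$-sum of the $X_j$, which is reflexive. So $\cM$ is reflexive, and the same holds for $L^p(T^*M)$ and $W^{1,p}(M,\m)$ by Theorem \ref{thm:lip}. On $U_j$ the differentials of the components of $\varphi_j$ correspond to the standard basis of $\R^{n_j}$. They therefore generate $\cM$ on $U_j$, and their images generate its quotient.

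If $n_j\le N$ for all $j$, the $\ell^p$-sum is isomorphic to a closed subspace of $(L^p)^N$. Hence $\cM$ and $\Gamma_p$ have equivalent uniformly convex norms. This property passes to their quotients $L^p(T^*M)$ and $W^{1,p}(M,\m)$.
\end{proof}

\appendix

\section{Countably many scalar products}

Kell selects a scalar product continuously in terms of the norm. For our purpose a countable supply is enough.

\begin{lem}\label{lem:john}
Let $n\ge1$, and let $\|\cdot\|_x$, $x\in U$, be norms on $\R^n$ such that $x\mapsto\|a\|_x$ is Borel for every $a$. Then $U$ has a countable Borel partition such that on each piece a single Euclidean norm $e$ satisfies $e\le\|\cdot\|_x\le2\sqrt n\,e$.
\end{lem}

\begin{proof}
By John's theorem \cite{John}, for each $x$ there is a Euclidean norm $e_x$ with $e_x\le\|\cdot\|_x\le\sqrt n\,e_x$. Some Euclidean norm $e$ with rational Gram matrix satisfies $e_x/2\le e\le e_x$, and hence the required inequalities at $x$. There are countably many such $e$. For each of them the inequalities hold on a Borel set, because they can be tested on $\mathbb Q^n$. Making these sets disjoint gives the partition.
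\end{proof}

\begin{thebibliography}{AHM23}

\bibitem[ACD15]{ACD}
L.~Ambrosio, M.~Colombo, and S.~Di Marino, \emph{Sobolev spaces in metric measure spaces: reflexivity and lower semicontinuity of slope}, Adv. Stud. Pure Math. \textbf{67} (2015), 1--58.

\bibitem[AGS14]{AGS}
L.~Ambrosio, N.~Gigli, and G.~Savar\'e, \emph{Calculus and heat flow in metric measure spaces and applications to spaces with Ricci bounds from below}, Invent. Math. \textbf{195} (2014), 289--391.

\bibitem[AHM22]{AHM}
R.~Alvarado, P.~Haj{\l}asz, and L.~Mal\'y, \emph{A simple proof of reflexivity and separability of $N^{1,p}$ Sobolev spaces}, arXiv:2208.13932.

\bibitem[BBS97]{BBS}
G.~Bouchitt\'e, G.~Buttazzo, and P.~Seppecher, \emph{Energies with respect to a measure and applications to low dimensional structures}, Calc. Var. Partial Differential Equations \textbf{5} (1997), 37--54.

\bibitem[Che99]{Cheeger}
J.~Cheeger, \emph{Differentiability of Lipschitz functions on metric measure spaces}, Geom. Funct. Anal. \textbf{9} (1999), 428--517.

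\bibitem[ES24]{ES}
S.~Eriksson-Bique and E.~Soultanis, \emph{Curvewise characterizations of minimal upper gradients and the construction of a Sobolev differential}, Anal. PDE \textbf{17} (2024); arXiv:2102.08097.

\bibitem[FHK99]{FHK}
B.~Franchi, P.~Haj{\l}asz, and P.~Koskela, \emph{Definitions of Sobolev classes on metric spaces}, Ann. Inst. Fourier \textbf{49} (1999), 1903--1924.

\bibitem[FSS22]{FSS}
M.~Fornasier, G.~Savar\'e, and G.~E.~Sodini, \emph{Density of subalgebras of Lipschitz functions in metric Sobolev spaces and applications to Wasserstein Sobolev spaces}, arXiv:2209.00974.

\bibitem[Gig18]{Gigli}
N.~Gigli, \emph{Nonsmooth differential geometry: an approach tailored for spaces with Ricci curvature bounded from below}, Mem. Amer. Math. Soc. \textbf{251} (2018), no.~1196.

\bibitem[IPS22]{IPS}
T.~Ikonen, E.~Pasqualetto, and E.~Soultanis, \emph{Abstract and concrete tangent modules on Lipschitz differentiability spaces}, Proc. Amer. Math. Soc. \textbf{150} (2022), 327--343; arXiv:2011.15092.

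\bibitem[Joh48]{John}
F.~John, \emph{Extremum problems with inequalities as subsidiary conditions}, Studies and Essays Presented to R.~Courant, Interscience, New York, 1948, 187--204.

\bibitem[Kei04]{Keith}
S.~Keith, \emph{A differentiable structure for metric measure spaces}, Adv. Math. \textbf{183} (2004), 271--315.

\bibitem[Kel19]{Kell}
M.~Kell, \emph{On Cheeger and Sobolev differentials in metric measure spaces}, Rev. Mat. Iberoam. \textbf{35} (2019), 2119--2150. Statement numbers and comments refer to the December 2015 version, arXiv:1512.00828.

\bibitem[LPR21]{LPR}
D.~Lu\v ci\'c, E.~Pasqualetto, and T.~Rajala, \emph{Characterisation of upper gradients on the weighted Euclidean space and applications}, Ann. Mat. Pura Appl. \textbf{200} (2021); arXiv:2007.11904.

\bibitem[\v Smu39]{Smulian}
V.~\v Smulian, \emph{On the principle of inclusion in the space of the type (B)}, Mat. Sbornik \textbf{5(47)} (1939), 317--328.

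\bibitem[Zhi00]{Zhikov}
V.~V.~Zhikov, \emph{On an extension of the method of two-scale convergence and its applications}, Sb. Math. \textbf{191} (2000), 973--1014.

\end{thebibliography}

\end{document}
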